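\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\Om{\Omega}
\def\g{\gamma}
\def\G{\Gamma}
\def\p{\partial}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\def\di{\,\mathrm{d}}
\def\Odr{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\fa{\mathfrak{a}}
\def\Wo{\mathring{W}_2^1}
\def\Wt{\widetilde{W}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\begin{center}
\Large\textbf{On a waveguide with frequently alternating boundary conditions: a short proof of the uniform resolvent convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Laplacian in a planar strip with the Dirichlet condition on one side and a fine periodic alternation of Dirichlet and Neumann conditions on the other. For the case of the Neumann limit, Borisov, Bunoiu and Cardone proved four estimates for the rate of the uniform resolvent convergence. We give a short proof of all four. It uses a corrector which is the real part of an explicit holomorphic function, and it reduces the theorem to one multiplier inequality. The argument also replaces the rate $\e\mu|\ln\e\mu|$ in two of the estimates by $\e^{3/2}\mu$, which is sharp.
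\end{abstract}

\section{Introduction}

A window in the wall of a quantum waveguide is commonly modeled by a segment on which the Dirichlet condition is changed to the Neumann one. Finitely many windows create eigenvalues below the essential spectrum, see \cite{BGRS}, \cite{ESTV}. Borisov and Cardone \cite{BC} proposed a model with infinitely many windows: one side of a strip carries Dirichlet segments of length $2\e\eta$, repeated with a small period $\e\pi$, and the Neumann condition holds between them. They showed that for $\e\ln\eta\to0$ the limiting condition is the Dirichlet one.

The opposite case,
\begin{equation}\label{regime}
\mu=\mu(\e):=-\frac{1}{\e\ln\eta(\e)}\to+0\quad\text{as}\quad\e\to+0,
\end{equation}
leads to the Neumann condition and was treated by Borisov, Bunoiu and Cardone \cite{BBC}. Their main theorem \cite[Th. 2.1]{BBC} compares the perturbed resolvent with the resolvents of the Neumann and Robin operators, with and without a boundary corrector. This theorem is our subject; the results of \cite{BBC} on the cell operator and the band functions are not considered here. In \cite{BBC2} the same authors extended the theorem and its proof to magnetic operators, non-periodic alternation and a Robin limit. Operator estimates in more general geometries can be found in \cite{B} and, for the related Neumann sieve, in \cite{Kh}.

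In \cite{BBC} the corrector is glued from a boundary layer and internal layers by matching asymptotic expansions. It is not harmonic, and its Laplacian has to be estimated. The other error terms are estimated separately near the Dirichlet segments and away from them, both in the strip and on its boundary, and the sizes of these neighborhoods are then optimized \cite[Lms. 3.1--3.4]{BBC}. One more calculation bounds the gradient of the correcting term \cite[Lm. 3.5]{BBC}.

We keep from \cite{BBC} the approximation of the form $(1+W)u$ and the use of its error as a test function. The proof becomes shorter for three reasons. First, once $\mu$ is changed to $-1/(\e\ln\sin\eta)$, the problem for the corrector has an exact solution $W=\RE F$ with $F$ holomorphic, so there is nothing to match. Second, by the Cauchy--Riemann equations the whole gradient of $W$ is the \emph{tangential} derivative of a field of modulus $|F|$. Integration by parts along the strip gives no boundary terms, and all errors are controlled by one inequality for the multiplication by $F$. Third, the $W_2^1$-estimate without corrector follows from the $L_2$-estimate by orthogonality, so the size of $\nabla W$ is never needed.

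The exact solution is not new. It is the boundary layer of Gadyl'shin \cite{G}, which was used in \cite{BC} to estimate traces in the case of the Dirichlet limit. The underlying conformal map is classical in the theory of gratings and of slip flows \cite{L}, \cite{P}. Writing an oscillating field as a derivative of a small potential is a standard device in homogenization \cite{JKO}, and the orthogonality just mentioned is that of the Galerkin method. Our contribution is the way these tools are combined, together with a bound for $F$ which is uniform in $\eta$. Unlike the methods of \cite{B}, \cite{BBC2}, \cite{Kh}, ours depends on the periodicity.

The results are stated in Section~2 and the four estimates are proved in Section~3. Section~4 checks that our corrector can be exchanged for the particular one written in \cite{BBC}. Section~5, which is not needed for the theorem of \cite{BBC}, shows that the new rate is sharp.

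\section{Formulation of the problem and the main results}

We work in the strip $\Om:=\mathbb{R}\times(0,\pi)$ with the sides $\G_-:=\{x_2=0\}$ and $\G_+:=\{x_2=\pi\}$. For $0<\e\leqslant1$ and $0<\eta<\pi/2$ put
\begin{equation*}
\g_\e:=\bigcup_{j\in\mathbb{Z}}\{x\in\G_-:\ |x_1-\e\pi j|<\e\eta\},\qquad \G_\e:=\G_-\setminus\overline{\g_\e}.
\end{equation*}
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\Om)$, $\|\cdot\|_k$ is the norm of $W_2^k(\Om)$, and $\p_k:=\p/\p x_k$. The space $\Wo(\Om,\Sigma)$ consists of the elements of $W_2^1(\Om)$ vanishing on $\Sigma$.

The perturbed operator $\cH_\e$ and the Robin operators $\cH^{(m)}$, $m\geqslant0$, are the self-adjoint operators in $L_2(\Om)$ generated by the forms
\begin{align*}
&\mathfrak{h}_\e[u,v]:=(\nabla u,\nabla v) &&\text{on}\quad\Wo(\Om,\G_+\cup\g_\e),
\\
&\mathfrak{h}^{(m)}[u,v]:=(\nabla u,\nabla v)+m(u,v)_{L_2(\G_-)} &&\text{on}\quad\Wo(\Om,\G_+).
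\end{align*}
We write $\cR_\e:=(\cH_\e-\iu)^{-1}$ and $\cR^{(m)}:=(\cH^{(m)}-\iu)^{-1}$.

To define the corrector, let $\xi:=x/\e$, $z:=\xi_1+\iu\xi_2$, $q:=\E^{2\iu z}$, and
\begin{equation}\label{W}
\begin{gathered}
\Phi(q):=\frac{1-q+S(q)}{2},\qquad S(q):=\sqrt{1-q\E^{2\iu\eta}}\,\sqrt{1-q\E^{-2\iu\eta}},
\\
\nu:=-\frac{1}{\e\ln\sin\eta},\qquad F:=\e\nu\ln\Phi(q),\qquad W:=\RE F,
\end{gathered}
\end{equation}
with the principal branches of the roots and of the logarithm.

\begin{thm}\label{th1}
Under condition \eqref{regime}, for all sufficiently small $\e$,
\begin{align}
\|\cR_\e-\cR^{(\mu)}\|_{L_2(\Om)\to L_2(\Om)}&\leqslant C\e^{3/2}\mu,\label{a}
\\
\|\cR_\e-\cR^{(0)}\|_{L_2(\Om)\to W_2^1(\Om)}&\leqslant C\mu^{1/2},\label{b}
\\
\|\cR_\e-\cR^{(0)}\|_{L_2(\Om)\to L_2(\Om)}&\leqslant C\mu,\label{c}
\\
\|\cR_\e-(1+W)\cR^{(\mu)}\|_{L_2(\Om)\to W_2^1(\Om)}&\leqslant C\e^{3/2}\mu,\label{d}
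\end{align}
with $C$ depending neither on $\e$ nor on $\mu$. Estimate \eqref{d} remains true if $W$ is replaced by the corrector $\Wt$ of \cite{BBC}, recalled in \eqref{Wt}.
\end{thm}

This contains \cite[Th. 2.1]{BBC}, where the right hand sides of \eqref{a} and \eqref{d} are $C\e\mu|\ln\e\mu|$. We deduce the four estimates from a single one, in which no relation between $\e$ and $\eta$ is assumed.

\begin{thm}\label{th2}
There is an absolute constant $C$ such that for all $0<\e\leqslant1$, $0<\eta<\pi/2$ and $m\geqslant0$
\begin{equation*}
\|\cR_\e-(1+W)\cR^{(m)}\|_{L_2(\Om)\to W_2^1(\Om)}\leqslant C\big(\e^{3/2}\nu+|m-\nu|\big).
\end{equation*}
\end{thm}

Our last statement gives the matching lower bounds.

\begin{thm}\label{th3}
Under condition \eqref{regime} there is $c>0$ such that the left hand sides of \eqref{a} and \eqref{d} are at least $c\,\e^{3/2}\mu$ for all sufficiently small $\e$.
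\end{thm}

\section{Uniform resolvent convergence for $\cH_\e$}

Here we prove Theorem~\ref{th2} and estimates \eqref{a}--\eqref{d}. All constants $C$ in this section are absolute. We use the following Sobolev inequalities for a rectangle $Q$, see \cite{AF}: the embeddings $W_2^1(Q)\subset L_4(Q)$, $W_2^2(Q)\subset C(\overline{Q})$ and the trace map $W_2^1(Q)\to L_4(\p Q)$ are bounded.

Let $I_j:=(j,j+1)$ and $Q_j:=I_j\times(0,\pi)$. Each segment $I_j\times\{t\}$ is a side of a unit square lying in $Q_j$. Therefore
\begin{equation}\label{trace}
\|g(\cdot,t)\|_{L_4(I_j)}\leqslant C\|g\|_{W_2^1(Q_j)},\qquad 0\leqslant t\leqslant\pi,
\end{equation}
and, by the density of smooth functions, $g(\cdot,t)\in L_4(I_j)$ is continuous in $t$. Next, $Q_j$ is covered by at most $C/\e$ copies of the cell $\Om_\e:=\{x\in\Om: |x_1|<\e\pi/2\}$, and $\sum_j\sup_{Q_j}|u|^2\leqslant C\|u\|_2^2$. Hence, for a function $P$ which is $\e\pi$-periodic in $x_1$,
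\begin{equation}\label{prod}
\|Pu\|_1\leqslant C\big(\sup|P|+\e^{-1/2}\|\nabla P\|_{L_2(\Om_\e)}\big)\|u\|_2.
\end{equation}

We begin with the properties of the corrector.

\begin{lem}\label{lm1}
The function $F$ is holomorphic in $x_1+\iu x_2\in\Om$, continuous in $\overline{\Om}$ and $\e\pi$-periodic in $x_1$. It satisfies
\begin{gather}
|F(x)|\leqslant C\e\nu\,\E^{-2x_2/\e}\,\ell(x_1),\qquad \ell(x_1):=1-\ln|\sin(x_1/\e)|,\label{point}
\\
W=-1\quad\text{on}\quad\g_\e,\qquad \p_2W=-\nu\quad\text{on}\quad\G_\e.\label{bc}
\end{gather}
For fixed $\e$ and $\eta$ we have $\nabla W=\Odr(r^{-1/2})$, where $r$ is the distance to the set of the end-points of $\g_\e$.
\end{lem}

\begin{proof}
For $|q|\leqslant1$ both radicands in \eqref{W} have non-negative real parts. Thus $\RE S\geqslant0$, and
\begin{equation*}
2\geqslant|\Phi|\geqslant\RE\Phi\geqslant\tfrac12(1-\RE q)\geqslant\tfrac12\sin^2\xi_1 .
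\end{equation*}
Since $\Phi(1)=\sin\eta$, we have $\RE\Phi>0$ in the closed unit disk. So $\ln\Phi$ is continuous there, holomorphic inside, and $|\ln\Phi|\leqslant C\ell$. As $|q|=\E^{-2x_2/\e}$, this proves \eqref{point} for $|q|\geqslant1/2$. For $|q|\leqslant1/2$ we have $\RE\Phi\geqslant1/4$ and so $|\ln\Phi|\leqslant C$. Since $\Phi(0)=1$, the Schwarz lemma gives $|\ln\Phi|\leqslant C|q|$, and \eqref{point} follows again.

Put $s:=\frac{\iu}{2}\E^{-\iu z}S$. Then
\begin{equation}\label{s}
s^2=\sin^2z-\sin^2\eta=\sin(z-\eta)\sin(z+\eta),\qquad \iu\E^{-\iu z}\Phi=\sin z+s,
\end{equation}
and the logarithmic derivative of the last identity gives
\begin{equation}\label{grad}
\p_1W-\iu\p_2W=\nu\Big(\iu+\frac{\cos z}{s}\Big).
\end{equation}
On $\g_\e$ the number $s$ is purely imaginary, so $|\Phi|=\sin\eta$ and $W=-1$. On $\G_\e$ it is real and non-zero, so $\p_2W=-\nu$. The last claim follows from \eqref{grad}, because the zeros of $s^2$ are simple and are the end-points of $\g_\e$.
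\end{proof}

By this lemma and \eqref{prod}, $Wu\in W_2^1(\Om)$ for each $u\in W_2^2(\Om)$. The rate of convergence comes from the next inequality.

\begin{lem}\label{lm2}
For all $g\in W_2^1(\Om)$ we have $\|Fg\|\leqslant C\e^{3/2}\nu\|g\|_1$.
\end{lem}

\begin{proof}
The integral of $\ell^4$ over one period equals $C\e$, so $\|\ell\|_{L_4(I_j)}\leqslant C$. By \eqref{point}, the H\"older inequality and \eqref{trace},
\begin{equation*}
\|Fg\|_{L_2(Q_j)}^2\leqslant C\e^2\nu^2\int_0^\pi\E^{-4t/\e}\|g(\cdot,t)\|_{L_4(I_j)}^2\di t\leqslant C\e^3\nu^2\|g\|_{W_2^1(Q_j)}^2 .
\end{equation*}
It remains to sum over $j$.
\end{proof}

Now we show that the corrector reproduces the Robin term.

\begin{lem}\label{lm3}
For all $u\in W_2^2(\Om)$ and $v\in\Wo(\Om,\G_+\cup\g_\e)$
\begin{equation*}
\big|(\nabla(Wu),\nabla v)-\nu(u,v)_{L_2(\G_-)}\big|\leqslant C\e^{3/2}\nu\|u\|_2\|v\|_1 .
\end{equation*}
\end{lem}

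\begin{proof}
By density we may assume that $v$ vanishes for large $|x_1|$. The product $\phi:=u\overline{v}$ belongs to $\Wo(\Om,\G_+\cup\g_\e)$, since $u$ is bounded and $\nabla u$, $v$ are in $L_4$. The Leibniz rule gives
\begin{equation}\label{split}
(\nabla(Wu),\nabla v)=\int_\Om\nabla W\cdot\nabla\phi\di x-\int_\Om\nabla W\cdot\overline{v}\,\nabla u\di x+(W\nabla u,\nabla v).
\end{equation}
As $W$ is harmonic, Green's formula in $\{t<x_2<\pi\}$ and \eqref{bc} show that the first integral equals
\begin{equation*}
-\lim_{t\to+0}\int_{\mathbb{R}}\p_2W(x_1,t)\,\phi(x_1,t)\di x_1=\nu(u,v)_{L_2(\G_-)}.
\end{equation*}
The passage to the limit is justified since $\phi(\cdot,t)$ converges in $L_4$, while $\p_2W(\cdot,t)$ converges locally in $L_{4/3}$ by the bound $\Odr(r^{-1/2})$ and dominated convergence.

The Cauchy--Riemann equations say that $\nabla W=\p_1A$, where $A:=(\RE F,-\IM F)$. We integrate by parts in $x_1$ only:
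\begin{equation*}
-\int_\Om\nabla W\cdot\overline{v}\,\nabla u\di x=\int_\Om A\cdot\big(\p_1\overline{v}\,\nabla u+\overline{v}\,\nabla\p_1u\big)\di x .
\end{equation*}
Since $|W|\leqslant|A|=|F|$, the last two terms in \eqref{split} are together bounded in modulus by
\begin{equation*}
2\|F\nabla u\|\,\|\nabla v\|+\|Fv\|\,\|\nabla\p_1u\|,
\end{equation*}
and Lemma~\ref{lm2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $f\in L_2(\Om)$, $u_\e:=\cR_\e f$ and $u:=\cR^{(m)}f$. We first recall why
\begin{equation}\label{H2}
\|u\|_2\leqslant C\|f\|
\end{equation}
uniformly in $m$. We have $\|u\|^2+\|\Delta u\|^2=\|f\|^2$ and $\|\nabla u\|^2\leqslant\RE(f,u)\leqslant\|f\|^2$. If $\delta$ is a difference quotient in $x_1$, then
\begin{equation*}
\|\nabla\delta u\|^2\leqslant\mathfrak{h}^{(m)}[\delta u,\delta u]=(-\Delta u,\delta^*\delta u)\leqslant\|f\|\,\|\nabla\delta u\|.
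\end{equation*}
Hence $\|\nabla\p_1u\|\leqslant\|f\|$, and the identity $\p_2^2u=\Delta u-\p_1^2u$ yields \eqref{H2}.

Put $\fa[g,h]:=(\nabla g,\nabla h)-\iu(g,h)$, so that $\|g\|_1^2\leqslant\sqrt2\,|\fa[g,g]|$. By \eqref{bc} the function $v:=u_\e-(1+W)u$ lies in $\Wo(\Om,\G_+\cup\g_\e)$. It is therefore a test function for both problems:
\begin{equation*}
\fa[u_\e,v]=(f,v)=\fa[u,v]+m(u,v)_{L_2(\G_-)}.
\end{equation*}
Consequently,
\begin{equation*}
\fa[v,v]=m(u,v)_{L_2(\G_-)}-(\nabla(Wu),\nabla v)+\iu(Wu,v).
\end{equation*}
By Lemmas~\ref{lm2},~\ref{lm3} and \eqref{trace}, the modulus of the right hand side is at most $C(\e^{3/2}\nu+|m-\nu|)\|u\|_2\|v\|_1$. Together with \eqref{H2} this is the required bound for $\|v\|_1$.
\end{proof}

\begin{proof}[Proof of estimates \eqref{a}--\eqref{d}]
Let $\e$ be so small that $0<\mu\leqslant1$. Then
\begin{equation}\label{munu}
\eta\leqslant\E^{-1/\e}\leqslant\e,\qquad 0\leqslant\frac{\mu}{\nu}-1=\e\mu\ln\frac{\eta}{\sin\eta}\leqslant C\e^3\mu .
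\end{equation}
In particular, $0\leqslant\mu-\nu\leqslant C\e^3\mu$, and Theorem~\ref{th2} with $m=\mu$ gives \eqref{d}. By Lemma~\ref{lm2} and \eqref{H2}, $\|W\cR^{(m)}f\|\leqslant C\e^{3/2}\mu\|f\|$. So the same theorem gives \eqref{a} for $m=\mu$ and \eqref{c} for $m=0$.

Finally, let $u_0:=\cR^{(0)}f$ and $w:=u_0-u_\e$. Both $\fa[u_0,u_\e]$ and $\fa[u_\e,u_\e]$ equal $(f,u_\e)$. Thus $\fa[w,u_\e]=0$, and
\begin{equation*}
\fa[w,w]=\fa[w,u_0]=\big(w,(\cH^{(0)}+\iu)u_0\big).
\end{equation*}
As $\|(\cH^{(0)}+\iu)u_0\|=\|f\|$, we get $\|w\|_1^2\leqslant\sqrt2\,\|w\|\,\|f\|$, and \eqref{b} follows from \eqref{c}.
\end{proof}

\section{Comparison of the correctors}

This section proves the last assertion of Theorem~\ref{th1}. Fix $\alpha\in(0,1)$ and a smooth function $\chi_1$ with values in $[0,1]$, equal to one on $(-\infty,1)$ and to zero on $(3/2,\infty)$. The constants may now depend on $\alpha$ and $\chi_1$. Put $\rho:=\eta^{1-\alpha}$ and $\chi:=\chi_1(|z|/\rho)$. In the half-strip $\Pi:=\{|\xi_1|<\pi/2,\ \xi_2>0\}$ consider the functions
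\begin{equation*}
G:=\ln\frac{|\sin z+s|}{\sin\eta},\qquad G_1:=\ln\frac{|2\sin z|}{\eta},\qquad G_2:=\ln\frac{|z+\sigma|}{\eta},
\end{equation*}
where $\sigma:=\sqrt{z^2-\eta^2}$ is the branch in the upper half-plane that behaves as $z$ at infinity. For small $\e$ the corrector in \cite[Eq. (3.17)]{BBC} is the $\e\pi$-periodic function given in $\Om_\e$ by
\begin{equation}\label{Wt}
\Wt=-\mu x_2+\e\mu(1-\chi)\ln|2\sin z|+\chi\,(-1+\e\mu G_2).
\end{equation}
We have $1=-\e\mu\ln\eta$ and, by \eqref{s}, $1+W=\e\nu(G-\xi_2)$. Hence
\begin{equation}\label{diff}
\Wt-W=\Big(\frac\mu\nu-1\Big)(1+W)+\e\mu D,\qquad D:=(1-\chi)(G_1-G)+\chi(G_2-G).
\end{equation}

\begin{lem}\label{lm4}
For small $\e$ we have $\sup_\Pi|D|+\|\nabla_\xi D\|_{L_2(\Pi)}\leqslant C\e^3$.
\end{lem}

\begin{proof}
The operator $\p_{\xi_1}-\iu\p_{\xi_2}$ maps $G$, $G_1$, $G_2$ to $\cos z/s$, $\cot z$, $1/\sigma$. The ratios $s/\sin z$ and $s/\sigma$ are positive on the positive imaginary axis, which fixes the signs when we take square roots in \eqref{s}.

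In $\Pi$ we have $|\sin z|\geqslant2|z|/\pi$. So in $\Pi_1:=\Pi\cap\{|z|>\rho\}$ formula \eqref{s} gives $s/\sin z=1+\Odr(\eta^2|\sin z|^{-2})=1+\Odr(\eta^{2\alpha})$. There
\begin{equation*}
|G_1-G|\leqslant C\eta^{2\alpha},\qquad |\nabla_\xi(G_1-G)|\leqslant C\eta^2\frac{|\cos z|}{|\sin z|^3}\leqslant\frac{C\eta^2}{|z|^3},
\end{equation*}
and the norm of this gradient in $L_2(\Pi_1)$ is at most $C\eta^{2\alpha}$.

In $\Pi_2:=\Pi\cap\{|z|<2\rho\}$ the product in \eqref{s} gives $s/\sigma=1+\Odr(\rho^2)$, whence
\begin{equation*}
|\nabla_\xi(G_2-G)|\leqslant C\rho^2|z^2-\eta^2|^{-1/2}.
\end{equation*}
The norm of the right hand side in $L_2(\Pi_2)$ and its integral along any radius of $\Pi_2$ are at most $C\rho^2|\ln\eta|$. Since $G_2(0)=G(0)=0$, also $|G_2-G|\leqslant C\rho^2|\ln\eta|$ in $\Pi_2$.

As $\|\nabla_\xi\chi\|_{L_2(\Pi)}\leqslant C$, the quantity in the lemma is at most $C(\eta^{2\alpha}+\eta^{2-2\alpha}|\ln\eta|)$. This is $\Odr(\e^3)$, because $\eta\leqslant\E^{-1/\e}$.
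\end{proof}

Let $u:=\cR^{(\mu)}f$. By \eqref{d} and the bound $\|\cR_\e f\|_1\leqslant C\|f\|$ we have $\|(1+W)u\|_1\leqslant C\|f\|$. The Dirichlet integral is invariant under scaling, so $\|\nabla_xD\|_{L_2(\Om_\e)}\leqslant\|\nabla_\xi D\|_{L_2(\Pi)}$. We estimate the first term in \eqref{diff} by \eqref{munu}, and the second by \eqref{prod}, \eqref{H2} and Lemma~\ref{lm4}. The result is
\begin{equation*}
\|(\Wt-W)u\|_1\leqslant C\e^3\mu\|f\|.
\end{equation*}
Thus \eqref{d} holds for $\Wt$, and the proof of Theorem~\ref{th1} is complete.

\section{Sharpness of the rate}

It remains to prove Theorem~\ref{th3}. Fix $\theta\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$, and a non-negative $\psi\in C_0^\infty(0,1)$, $\psi\not\equiv0$. Put
\begin{equation*}
u:=x_1(1+\mu x_2)\theta(x_1)\theta(x_2),\qquad \phi:=\psi(x_1)\psi(\xi_2)\E^{2\iu\xi_1}.
\end{equation*}
The function $u$ is in the domain of $\cH^{(\mu)}$, and $f:=(\cH^{(\mu)}-\iu)u$ satisfies $\|f\|\leqslant C$. Also $\|\phi\|\leqslant C\e^{1/2}$ and $\|\phi\|_1\leqslant C\e^{-1/2}$. As before, let $u_\e:=\cR_\e f$ and $v:=u_\e-(1+W)u$.

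On the support of $\phi$ we have $u=x_1+o(1)$ and $\nabla u=(1,0)+o(1)$ as $\e\to+0$, and $q$ stays in a compact subset of the open unit disk. Since $\eta\to0$, the function $W/(\e\nu)$ differs there by $o(1)$, together with its first derivatives in $\xi$, from
\begin{equation*}
\ln|1-q|=-\sum_{n=1}^{\infty}\frac1n\E^{-2n\xi_2}\cos2n\xi_1 .
\end{equation*}
With $b:=\int_0^1\E^{-2t}\psi(t)\di t>0$, averaging in $\xi_1$ gives
\begin{align}
(Wu,\phi)&=-\e^2\nu\Big(\frac b2\int_0^1t\psi(t)\di t+o(1)\Big),\label{low1}
\\
(\nabla W\cdot\nabla u,\phi)&=-\iu\e\nu\Big(b\int_0^1\psi(t)\di t+o(1)\Big).\label{low2}
\end{align}
Recall that $\nu/\mu\to1$ by \eqref{munu}.

Integration by parts in $x_1$ and \eqref{d} show that $|(v,\phi)|\leqslant C\e^{3/2}\|v\|_1\leqslant C\e^3\mu$. Since $u_\e-u=Wu+v$, formula \eqref{low1} implies $|(u_\e-u,\phi)|\geqslant c\e^2\mu$. Hence $\|u_\e-u\|\geqslant c\e^{3/2}\mu$.

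Inside $\Om$ we have $(-\Delta-\iu)v=2\nabla W\cdot\nabla u-Wf$. Moreover, $|(Wf,\phi)|\leqslant C\e^{3/2}\mu$, because $|W|\leqslant C\e\mu$ on the support of $\phi$. So \eqref{low2} implies $|\fa[v,\phi]|\geqslant c\e\mu$, and $\|v\|_1\geqslant c\e^{3/2}\mu$. This proves Theorem~\ref{th3}.

\end{document}
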